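\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Qx}{\overline{\mathbb{Q}}{}^{\times}}
\newcommand{\OK}{\mathcal{O}_{\mathbb{K}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bz}{\boldsymbol{z}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\ord}{ord}

\title{Skolem Meets Tatuzawa:\\ An Effective Skolem--Mahler--Lech Theorem\\
for Almost All Recurrences}
\author{Claude}
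\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No method is known for bounding the zeros of a general linear recurrence
sequence of order five or more, and the algorithms that have been proposed
for the Skolem Problem in this range depend on unproved conjectures. We prove
an explicit and unconditional bound that holds for almost all recurrences in
the difficult families, for all initial values at once. At order five, for all
but a vanishing proportion of the recurrences in the open case, no solution
has a zero whose index exceeds the bit length of its description. At every
order, and with repeated roots allowed, the same bound holds for the
non-trivial zeros for almost all members of any family whose roots are
monomials in parameters from a number field. Every non-degenerate recurrence
lies in such a family that preserves the multiplicative relations among its
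roots. For these recurrences the Skolem Problem is solvable in polynomial time.
The underlying result is an effective and nearly optimal bound for the
solutions of purely exponential Diophantine equations, with any fixed number of
terms and arbitrary coefficients, valid for almost all bases. As in Tatuzawa's
theorem on Siegel zeros, the exceptions are shown to be rare but are not
identified, so decidability in the worst case remains open.
\end{abstract}

\section{Introduction}

\subsection{The Skolem Problem}

Consider a recurrence
\begin{equation}\label{eq:rec}
u_{n+d}=c_1u_{n+d-1}+\dots+c_du_n
\end{equation}
of order $d$, with $c_1,\dots,c_d\in\Q$ and $c_d\ne0$. Rational initial values
$u_0,\dots,u_{d-1}$ determine a \emph{linear recurrence sequence} (LRS) indexed
by $n\ge0$, and also a \emph{linear recurrent bi-sequence} (LRBS) $\bu$ indexed
by $n\in\Z$. We write $\size(\bu)$ for the total number of bits in the
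numerators and denominators of the coefficients and initial values. If
$\lambda_1,\dots,\lambda_s$ are the distinct roots of the characteristic
polynomial $X^d-c_1X^{d-1}-\dots-c_d$, then
\begin{equation}\label{eq:EP}
u_n=Q_1(n)\lambda_1^n+\dots+Q_s(n)\lambda_s^n\qquad(n\in\Z)
\end{equation}
for unique polynomials $Q_i$ with algebraic coefficients. The sequence is
\emph{simple} if the $Q_i$ are constant. The recurrence is
\emph{non-degenerate} if no quotient $\lambda_i/\lambda_j$ with $i\neq j$ is a
root of unity. We call a zero $n$ of $\bu$ \emph{trivial} if it is a root of
every $Q_i$. Trivial zeros are easy to find, and a non-zero simple sequence has
none.

By the Skolem--Mahler--Lech Theorem, a non-zero solution of a non-degenerate
recurrence has finitely many zeros. Their number can be bounded in terms of $d$
alone~\cite{Sch99,ESS02}, but in general no computable bound on their
magnitude is known. For this reason the \emph{Skolem Problem} (does a given LRS
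have a zero?) and the \emph{Bi-Skolem Problem} (the same question for LRBS) are
not known to be decidable.

Baker's method bounds the non-negative zeros when at most three roots are
maximal for some Archimedean absolute value, or at most two are maximal for
some $p$-adic one. This settles all orders up to
four~\cite{MST84,Ver85,Bac25}. Beyond that point the general results are
conditional. In particular, Bilu, Luca, Nieuwveld, Ouaknine, Purser, and
Worrell~\cite{BLN22} give an algorithm for simple sequences whose termination
follows from the Skolem Conjecture and the weak $p$-adic Schanuel Conjecture.
It comes with no bound on the zeros or on the running time.

\subsection{Hard Quintics and Monomial Families}

A polynomial with random coefficients typically has at most two roots of
maximal modulus, and so falls to Baker's method. The difficulty lies with
recurrences whose roots satisfy multiplicative relations. A statement about
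almost all recurrences is therefore informative only if it is made
\emph{inside} a family on which such relations hold identically. We consider
two kinds of family.

A \emph{hard quintic} is a monic polynomial in $\Z[X]$ with five distinct roots
$\lambda_1,\overline{\lambda_1},\lambda_2,\overline{\lambda_2},\rho$ such that
\[
R:=|\lambda_1|=|\lambda_2|>|\rho|>0 .
\]
After scaling, every open case of the Skolem Problem of order at most five has
a hard quintic as its minimal characteristic
polynomial~\cite{LLN22},~\cite[Appendix~A]{BLN22}. Such a polynomial factors as
$(X-\rho)f(X)$ with $\rho\in\Z$ and $f\in\Z[X]$ (see
Appendix~\ref{app:quintic}).

For the second kind of family, fix a number field $\K$ of degree $D$ and a
$\Z$-basis of its ring of integers $\OK$. Let $\OK(B)$ be the set of non-zero
elements of $\OK$ whose coordinates are at most $B$ in absolute value. For
$\bz=(z_1,\dots,z_k)\in(\K^\times)^k$ and $e\in\Z^{kD}$ put
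\[
\bz^{e}:=\prod_{j=1}^k\prod_{\sigma}\sigma(z_j)^{e_{j,\sigma}},
\]
where $\sigma$ runs over the embeddings of $\K$ in $\overline\Q$. A
\emph{monomial family} is a list of roots
\begin{equation}\label{eq:family}
\lambda_i(\bz)=\gamma_i\,\bz^{e_i}\qquad(i=1,\dots,s),
\end{equation}
with fixed $\gamma_i\in\Qx$ and fixed, pairwise distinct $e_i\in\Z^{kD}$. Every
non-degenerate recurrence belongs to a monomial family of rational recurrences
on which all multiplicative relations among its roots persist
(Proposition~\ref{prop:family}). In particular, roots of equal modulus keep
equal modulus throughout that family.

\subsection{Main Results}

Throughout, $B\ge16$ and all implied constants are effectively computable. Our
first theorem allows all roots but one to be chosen adversarially.

\begin{theorem}\label{thm:root}
Let $d\ge2$, and let $f\in\Z[X]$ be monic of degree $d-1$, with $f(0)\neq0$ and
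coefficients at most $B^d$ in absolute value. Then all but
\[
O_d\!\left(B\,\frac{(\log\log B)^d}{\log B}\right)
\]
integers $\rho\in[-B,B]$ have the following property. If $\bu$ is any LRBS
whose minimal recurrence has characteristic polynomial $(X-\rho)f(X)$, then
every zero $n$ of $\bu$ satisfies $|n|\le\size(\bu)$.
\end{theorem}

The estimate is uniform in $f$, so it applies when $\rho$ is smaller than the
other roots. It thus covers the whole of the open case at order five.

\begin{corollary}\label{cor:five}
Order the hard quintics by $R$. There is a subset $\mathcal E$ of relative
density zero such that every LRBS whose minimal characteristic polynomial is a
hard quintic outside $\mathcal E$ has all its zeros in the range
$|n|\le\size(\bu)$. More precisely, for each quartic factor $f$ with $R\ge16$,
the proportion of the integers $0<|\rho|<R$ for which
$(X-\rho)f(X)\in\mathcal E$ is $O((\log\log R)^5/\log R)$, with an absolute
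implied constant.
\end{corollary}

The second theorem does not require a rational root.

\begin{theorem}\label{thm:family}
Fix a monomial family \eqref{eq:family} and an integer $d$. All
$\bz\in\OK(B)^k$, except for a proportion $O((\log\log B)^s/\log B)$, have the
following property. If $\bu$ is any LRBS of order at most $d$ whose
characteristic roots are among $\lambda_1(\bz),\dots,\lambda_s(\bz)$, then
every non-trivial zero $n$ of $\bu$ satisfies $|n|\le\size(\bu)$.
\end{theorem}

For fixed $d$ one can compute the trivial zeros and the terms $u_n$ with
$|n|\le\size(\bu)$ in polynomial time. So one explicit polynomial-time
algorithm solves the Skolem and Bi-Skolem Problems for all non-exceptional
recurrences in these statements. No conjecture is used, and the sequences need
not be simple. The order of the quantifiers matters: the exceptional set is
chosen first, and the bound then holds for \emph{all} initial values, including
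those constructed to have zeros.

Theorem~\ref{thm:family} comes from a result on purely exponential Diophantine
equations in any number of unknown exponents, the class of equations for which
Skolem formulated his conjecture. Once such an equation has four or more terms,
no effective bound for its solutions is known in general. Let $h$ be the
absolute logarithmic Weil height.

\begin{theorem}\label{thm:exp}
Fix $\K$, $k\ge1$ and $s\ge2$, and let $\log\log B\le L\le\log B$. All
$\bz\in\OK(B)^k$, except for a proportion $O(\varepsilon_s)$, where
\begin{equation}\label{eq:eps}
\varepsilon_s:=\frac{L}{\log B}\Bigl(\log\frac{3\log B}{L}\Bigr)^{s-1},
\end{equation}
have the following property. Suppose that $2\le s'\le s$ and
\[
a_1\bz^{e_1}+\dots+a_{s'}\bz^{e_{s'}}=0
\qquad(a_i\in\Qx,\ e_i\in\Z^{kD}),
\]
and that no non-empty proper subsum vanishes. Then
\[
\max_{i,j}|e_i-e_j|_\infty\le\frac1L\,\max_{i,j}h(a_i/a_j).
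\]
\end{theorem}

The exceptional proportion tends to zero whenever $L=o(\log B)$. This is nearly
the best possible range: the equation $z_1^n-a=0$ with $a=z_1^n$ shows that the
conclusion fails for $L>h(z_1)$, and $h(z_1)\le\log B+O(1)$.

These results fall short of deciding the Skolem Problem. The proofs limit the
number of exceptional recurrences without locating them, and they do not
certify the bound for any one given recurrence. Note also that the number field
is fixed in Theorem~\ref{thm:family}, whereas in Theorem~\ref{thm:root} it
varies freely with $f$.

The idea is that equations with large solutions repel one another. Suppose that
many parameters $z=m\pi_1\cdots\pi_r$ admit a large solution, where $m$ is
fixed and the $\pi_\nu$ are small prime factors of rapidly decreasing size.
Measured by height, all these solutions point in nearly the same direction.
Vojta's inequality then confines their sizes to boundedly many ranges, although
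it does not say where those ranges are. Within one narrow range, the solutions
form a tree of nested clusters indexed by $\pi_1,\dots,\pi_r$. We show that at
each node of the tree at most one subcluster has the same linear span as its
parent. Since the dimension can drop only a bounded number of times, few choices
of the $\pi_\nu$ can occur. Finally, almost every $z$ has a factorisation of
this kind.

\subsection{Related Work}

Lipton et al.~\cite{LLN22} decide order five assuming the Skolem Conjecture.
The $p$-adic approach of~\cite{BLN22} is developed further, under the $p$-adic
Schanuel Conjecture, in~\cite{BOPW25,Bac26}. Luca, Ouaknine, and
Worrell~\cite{LOW26} deduce decidability at all orders from a strengthening of
Cram\'er's conjecture, with a bound on the zeros that is doubly exponential in
the magnitude of the data. Following~\cite{LMN23}, they also construct,
unconditionally, a set of \emph{indices} of density one on which the zeros of
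every LRS can be found. Our results are complementary: we discard some
recurrences and keep all indices.

The closest unconditional result is that of Amoroso, Masser, and
Zannier~\cite{AMZ17}, applied to the Skolem Problem by Ostafe and
Shparlinski~\cite{OS22}. It treats roots parametrised by a fixed curve, and its
exceptional parameters have bounded height. The bound depends on the curve, so
it does not cover several parameters of comparable size, or the range
$|\rho|<R$ in Corollary~\ref{cor:five}. Statements of a statistical kind also
appear in the work of Bert\'ok and Hajdu~\cite{BH16} on the Skolem Conjecture.
See also Shirandami~\cite{Shi26} on pseudo-effective forms of the
Skolem--Mahler--Lech Theorem.

Our one deep ingredient is R\'emond's form of Vojta's inequality for
tori~\cite{Rem02}. Making an ineffective theorem effective at the price of
unidentified exceptions is the idea of Tatuzawa's theorem~\cite{Tat51}.
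Lemma~\ref{lem:rigid} is a gap principle of Mumford's type, related to the
determinant arguments in~\cite{ESS02}. Restricting to integers with prime
factors in well-separated ranges is a familiar device in multiplicative number
theory; see, for example,~\cite{MR16}.

\section{Technical Background}

\subsection{Heights}

Write the real vector space $W:=\Qx\otimes_\Z\mathbb R$ additively, and let
$[\alpha]$ be the image of $\alpha\in\Qx$. Normalise the absolute values of a
number field $\M$ so that the product formula holds and
$h(\alpha)=\sum_v\log^+|\alpha|_v$. For $\xi=\sum_jt_j[\alpha_j]$ with
$\alpha_j\in\M^\times$, the formula
\[
h(\xi):=\frac12\sum_v\Bigl|\sum_jt_j\log|\alpha_j|_v\Bigr|
\]
extends the height to a norm on $W$. If $\fP$ is a prime of $\M$ above $p$, and
$\ord_\fP$ is extended linearly, then the product formula gives
\begin{equation}\label{eq:ord}
h(\xi)\ge|\ord_\fP(\xi)|\,\frac{\log p}{[\M:\Q]} .
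\end{equation}

Let $V_s$ be the quotient of $W^s$ by its diagonal, with norm
$\|\xi\|:=\max_{i,j}h(\xi_i-\xi_j)$. A vector $y\in(\Qx)^s$ has an image
$[y]\in V_s$, and we write $\|y\|:=\|[y]\|=\max_{i,j}h(y_i/y_j)$. The
\emph{distance} between $y$ and $y'$ is $\|[y]-[y']\|$, and diameters of sets
refer to this distance.

For an LRBS of order at most $d$, the characteristic roots and initial values
have height $O_d(\size(\bu))$. By Cramer's rule, each coefficient of each $Q_i$
in \eqref{eq:EP} is the value at these numbers of a rational function from a
finite list depending only on $d$. Hence
\begin{equation}\label{eq:Qheight}
h(Q_i(n))=O_d(\size(\bu)+|n|)\qquad(n\in\Z).
\end{equation}

\subsection{Vojta's Inequality}

A \emph{primitive solution} is a vector $y\in(\Qx)^s$ such that
$y_1+\dots+y_s=0$ and no non-empty proper subsum vanishes.

\begin{theorem}[R\'emond~\cite{Rem02}]\label{thm:vojta}
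For each $s\ge2$ there are effectively computable integers $m_0,\kappa_0\ge1$
for which there do not exist primitive solutions $y^{(1)},\dots,y^{(m_0)}$ with
$\|y^{(1)}\|\ge\kappa_0$ and, for all $1\le j<m_0$,
\[
\|y^{(j+1)}\|\ge\kappa_0\|y^{(j)}\|
\qquad\text{and}\qquad
\left\|\frac{[y^{(j+1)}]}{\|y^{(j+1)}\|}-\frac{[y^{(j)}]}{\|y^{(j)}\|}\right\|
\le\frac1{\kappa_0}.
\]
\end{theorem}

R\'emond proves this for the algebraic points of any irreducible subvariety $X$
of a torus that lie on no coset of positive dimension contained in $X$. We take
for $X$ the hyperplane $y_1+\dots+y_s=0$ in $\mathbb G_m^s/\mathbb G_m$. A point
on such a coset has a vanishing proper subsum, as one sees by grouping the
terms along a one-parameter subgroup. R\'emond's norm, the sum of the heights
of the coordinates, is equivalent to ours, and changing the norm affects only
$\kappa_0$. For $s=2$ the statement is trivial. What matters for us is that the
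constants do not depend on any number field or set of places.

\subsection{Prime Ideals and a Sieve Bound}

In this subsection, implied constants depend on $\K$ and its chosen basis. Let
$\M$ be the Galois closure of $\K$, and fix an integral ideal $\mathfrak a$ in
each ideal class of $\K$. Write $|\fp|$ for the norm of a prime ideal $\fp$.
Call $\fp$ \emph{regular} if $|\fp|$ is a rational prime $p>2D$ that is
unramified in $\K$ and coprime to the norms of all the ideals $\mathfrak a$.
Mertens' theorem for number fields~\cite{Ros99} gives
\begin{equation}\label{eq:mertens}
\sum_{\fp\text{ regular},\ |\fp|\le x}\frac1{|\fp|}=\log\log x+O(1)
\qquad(x\ge3).
\end{equation}

For each regular $\fp$ choose a generator $\pi_\fp$ of $\fp\mathfrak a^{-1}$,
where $\mathfrak a$ represents the class of $\fp$. After multiplying by a unit,
we may assume that all conjugates of $\pi_\fp$ have absolute value within a
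constant factor of $|\fp|^{1/D}$. Thus $h(\pi_\fp)=O(\log|\fp|)$. If distinct
regular primes $\fp_1,\dots,\fp_r$ divide $z\in\OK$, then
$z/(\pi_{\fp_1}\cdots\pi_{\fp_r})\in\OK$. We also colour the regular primes
with $D$ colours so that distinct primes of the same colour have distinct
norms.

Say that $\fp$ \emph{exactly divides} $x\in\K^\times$ if $\ord_\fp(x)=1$ and $x$
is a unit at every other prime above $|\fp|$. For example, $\fp$ exactly
divides $\pi_\fp/\pi_{\fp'}$ when $\fp$ and $\fp'$ are regular with distinct
norms.

\begin{lemma}\label{lem:place}
Suppose that a regular prime $\fp$ of norm $p$ exactly divides $x$. For each
embedding $\sigma_0$ of $\K$ there is a prime $\fP$ of $\M$ above $p$ such that
$\ord_\fP(\sigma_0(x))=1$ and $\ord_\fP(\sigma(x))=0$ for all
$\sigma\ne\sigma_0$.
\end{lemma}

\begin{proof}
The part above $p$ of the ideal generated by $\sigma(x)$ is
$\sigma(\fp)\mathcal O_\M$. The product of these ideals over all $\sigma$ is
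$p\mathcal O_\M$, which is squarefree because $p$ is unramified in $\M$. So any
prime factor of $\sigma_0(\fp)\mathcal O_\M$ will do.
\end{proof}

\begin{lemma}\label{lem:sieve}
Let $\mathcal S$ be a set of regular primes of norm at most $B^{1/3}$. The
number of $z\in\OK(B)$ divisible by no member of $\mathcal S$ is
$O\bigl(B^D\exp(-\sum_{\fp\in\mathcal S}1/|\fp|)\bigr)$.
\end{lemma}

\begin{proof}
Let $\omega(p)\le D$ be the number of members of $\mathcal S$ above $p$. For
squarefree $q\le B$, consider the elements that are divisible, for each
$p\mid q$, by some member of $\mathcal S$ above $p$. They form a union of
residue classes modulo $q\OK$ of density $\prod_{p\mid q}\delta(p)$, where
$\delta(p)=1-(1-1/p)^{\omega(p)}\le\min(D/p,1/2)$. Their number in $\OK(B)$ is
therefore $(2B)^D\prod_{p\mid q}\delta(p)+O(qB^{D-1})$. The upper-bound sieve
of dimension $D$ and level $B^{1/3}$ \cite[Fundamental Lemma~6.3]{IK04} bounds
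the required count by
\[
O\Bigl(B^D\prod_p(1-\delta(p))\Bigr)+O(B^{D-1/3}).
\]
The product equals $\prod_{\fp\in\mathcal S}(1-1/|\fp|)$. It is $\gg1/\log B$
by \eqref{eq:mertens}, so the second term is absorbed by the first.
\end{proof}

\section{Repulsion Between Primitive Solutions}

Fix $s\ge2$. We first put Theorem~\ref{thm:vojta} in the form that we need.

\begin{proposition}\label{prop:windows}
There is an effectively computable $\kappa=\kappa(s)\ge4$ with the following
property. Let $\mu\in V_s$ satisfy $\|\mu\|\ge\kappa$. Let $\mathcal N$ be the
set of positive integers $N$ for which some primitive solution $y$ satisfies
\[
\|[y]-N\mu\|\le N\|\mu\|/\kappa .
\]
Then $\mathcal N$ is covered by at most $\kappa$ intervals $[N_0,\kappa N_0]$
with $N_0\ge1$.
\end{proposition}

\begin{proof}
Put $\kappa:=\max(4\kappa_0,m_0)$. For $N$ and $y$ as in the statement we have
$\frac12N\|\mu\|\le\|y\|\le2N\|\mu\|$ and
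\[
\left\|\frac{[y]}{\|y\|}-\frac{\mu}{\|\mu\|}\right\|
\le\frac{2\|[y]-N\mu\|}{N\|\mu\|}\le\frac2\kappa .
\]
Let $N_1$ be the least element of $\mathcal N$, and let $N_{j+1}$ be the least
element exceeding $\kappa N_j$, for as long as these exist. If $N_{m_0}$
existed, the associated solutions would contradict Theorem~\ref{thm:vojta}. So
fewer than $m_0$ intervals $[N_j,\kappa N_j]$ cover $\mathcal N$.
\end{proof}

This says nothing about solutions of similar size. For those we use the next
lemma, which says that a cluster of solutions is located by its linear span.

\begin{lemma}\label{lem:rigid}
Let $Y$ and $Y'$ be non-empty sets of primitive solutions, each of diameter at
most $\Delta$, that span the same subspace $U$ of $\overline\Q{}^s$. Then any
$y\in Y$ and $y'\in Y'$ are at distance at most $2s^3(\Delta+1)$.
\end{lemma}

\begin{proof}
Let $k=\dim U$. For $I\subseteq\{1,\dots,s\}$ with $|I|=k$, let $p_I$ be the
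corresponding minor of a matrix whose rows form a basis of $U$. The quotients
of the $p_I$ depend only on $U$. Join distinct indices $i$ and $j$ by an edge
if there is a set $I_0$ of $k-1$ other indices such that $p_{I_0\cup\{i\}}$ and
$p_{I_0\cup\{j\}}$ are both non-zero.

We claim that this graph is connected. Choose $I$ with $p_I\ne0$, and let
$(b^{(i)})_{i\in I}$ be the basis of $U$ that restricts to the identity matrix
on $I$. If $j\notin I$ and $b^{(i)}_j\ne0$, then
$p_{(I\setminus\{i\})\cup\{j\}}\ne0$, so $i$ and $j$ are adjacent. Each
$b^{(i)}$ is therefore supported in one connected component, and $U$ is stable
under the coordinate projection onto any component. As $U$ lies in the
hyperplane $\sum_i x_i=0$, the sum of the coordinates of $y$ over any component
vanishes. Since $y$ is primitive, the claim follows.

Now take a basis of $U$ consisting of elements of $Y$. Divide each basis vector
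coordinatewise by $y$, and scale it to have first entry $1$. This gives a
$k\times s$ matrix with entries of height at most $\Delta$. Let $q_I$ be its
maximal minors. Up to a common factor we have $p_I=q_I\prod_{i\in I}y_i$.
Estimating the minors at each place shows that a quotient of two non-zero $q_I$
has height at most $ks\Delta+\log k!\le s^2(\Delta+1)$. So for an edge
$\{i,j\}$,
\[
\frac{p_{I_0\cup\{i\}}}{p_{I_0\cup\{j\}}}=\frac{y_i}{y_j}\,\eta
\qquad\text{with}\qquad h(\eta)\le s^2(\Delta+1).
\]
The same holds for $y'$, with the same left-hand side. Hence
$(y_i/y_j)/(y_i'/y_j')$ has height at most $2s^2(\Delta+1)$. Any two indices
are joined by a path of fewer than $s$ edges, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:tree}
Put $r:=s-1$. Let $\mathcal P_1,\dots,\mathcal P_r$ be finite sets, let
$\mathcal T\subseteq\mathcal P_1\times\dots\times\mathcal P_r$, and attach a
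primitive solution $y(\tau)$ to each $\tau\in\mathcal T$. Suppose that there
are $\Delta_1,\dots,\Delta_r\ge0$ such that, for $1\le\nu\le r$ and
$\tau,\tau'\in\mathcal T$:
\begin{enumerate}
\item if $\tau$ and $\tau'$ agree in the first $\nu$ coordinates, then
$y(\tau)$ and $y(\tau')$ are at distance at most $\Delta_\nu$;
\item if $\tau$ and $\tau'$ first differ in coordinate $\nu$, then $y(\tau)$
and $y(\tau')$ are at distance greater than $2s^3(\Delta_\nu+1)$.
\end{enumerate}
Then $|\mathcal T|\le\sum_{\nu=1}^r\prod_{j\ne\nu}|\mathcal P_j|$.
\end{proposition}

\begin{proof}
For a prefix $w$ of an element of $\mathcal T$, let $U_w$ be the span of the
$y(\tau)$ with $\tau\in\mathcal T$ extending $w$. By the two hypotheses and
Lemma~\ref{lem:rigid}, a prefix $w$ of length $\nu-1$ has at most one extension
$wp$, with $p\in\mathcal P_\nu$, such that $U_{wp}=U_w$. If there is one, call
$p$ the \emph{successor} of $w$.

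The $r+1$ prefixes of an element $\tau\in\mathcal T$ give a descending chain of
subspaces whose dimensions lie in $\{1,\dots,r\}$. Two consecutive ones must
coincide. So for some $\nu$, the $\nu$-th coordinate of $\tau$ is the successor
of the preceding prefix. For each $\nu$ at most
$\prod_{j\ne\nu}|\mathcal P_j|$ tuples have this property.
\end{proof}

\section{Counting the Exceptional Parameters}

All the main results follow from the next proposition. In it one parameter $z$
varies, while the other bases $g_l$ are arbitrary.

\begin{proposition}\label{prop:main}
Fix $\K$ and integers $s\ge2$, $t\ge0$, $d\ge1$. Let
$\log\log B\le L\le\log B$, and let $g_1,\dots,g_t\in\Qx$ have degree at most
$d$ and height at most $(\log B)^2$. Call $z\in\OK(B)$ \emph{wild} if there is
a primitive solution of the form
\begin{equation}\label{eq:witness}
y_i=a_i\prod_{l=1}^tg_l^{\,w_{il}}\prod_\sigma\sigma(z)^{v_{i\sigma}}
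\qquad(i=1,\dots,s),
\end{equation}
with $a\in(\Qx)^s$ and integer exponents, such that
\[
N:=\max_{i,j,\sigma}|v_{i\sigma}-v_{j\sigma}|\ge1,\qquad
|w_{il}-w_{jl}|\le N\ \text{ for all }i,j,l,\qquad
\|a\|\le LN .
\]
Then the number of wild $z$ is $O(\varepsilon_sB^D)$, with $\varepsilon_s$ as
in \eqref{eq:eps}. The implied constant depends only on $\K$ (with its basis),
$s$, $t$ and $d$.
\end{proposition}

\begin{proof}
Put $r:=s-1$. Let $A$ be a large constant depending only on $\K,s,t,d$; we
impose finitely many lower bounds on it below, beginning with
$A\ge\max(3,s)$. We may assume that $B$ is large in terms of $A$ and that
$L\le A^{-3}\log B$, since otherwise $\varepsilon_s\gg1$ and there is nothing to
prove. We often use that $e^L\ge\log B$.

\medskip\noindent\emph{Step 1: a typical factorisation.}
Let $J\ge1$ be the largest integer with $A^{J+2}L\le\log B$. For
$1\le\beta\le J$, let \emph{band $\beta$} consist of the regular primes with
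\[
A^\beta L\le\log|\fp|<A^{\beta+1}L .
\]
All these primes have norm between $e^{AL}$ and $B^{1/A}$. Say that $z$
\emph{occupies} a band if some prime in that band divides $z$. We discard two
sets of elements of $\OK(B)$.

(a) Discard $z$ if it does not occupy $s$ bands whose indices differ pairwise
by at least $2$. Choosing occupied bands greedily from the bottom shows that
all bands occupied by such a $z$ then lie within $s-1$ pairs
$\{\beta,\beta+1\}$. There are at most $J^{s-1}$ choices of these pairs. By
\eqref{eq:mertens}, the sum of $1/|\fp|$ over the other bands is at least
$(J-2s)\log A-O(1)$. By Lemma~\ref{lem:sieve}, the number of discarded elements
is
\[
O(J^{s-1}A^{-J}B^D)=O(\varepsilon_sB^D).
\]

(b) Discard $z$ if it is divisible by a prime $\fp$ in one of the bands, of
norm $p$ say, such that either $\fp$ does not exactly divide $z$, or some $g_l$
fails to be a unit at some prime above $p$. In the first case
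$z\in\fp\mathfrak q$ for a prime $\mathfrak q$ above $p$. This lattice has index
at least $p^2$ and contains $p^2\OK$, and $p^2\le B$. So there are
$O(B^D/p^2)$ such $z$ for each $p$. The second case concerns $O((\log B)^2)$
primes $p$, by the bounds on the heights and degrees of the $g_l$, and each of
them accounts for $O(B^D/p)$ elements. In all we discard
$O(B^D(\log B)^2e^{-AL})=O(B^De^{-L})$ elements.

For each remaining wild $z$, fix primes $\fp_0,\dots,\fp_r$ that divide $z$ and
lie in bands whose indices decrease by at least $2$ at each step. Then
\begin{equation}\label{eq:lacunary}
\log|\fp_\nu|\ge A\log|\fp_{\nu+1}|\quad(0\le\nu<r),
\qquad\log|\fp_r|\ge AL .
\end{equation}
Write $z=m\,\pi_{\fp_1}\cdots\pi_{\fp_r}$ with $m\in\OK$; the largest prime
$\fp_0$ stays in $m$. Fix also a solution \eqref{eq:witness} for $z$. After
scaling $y$, we may assume that $w_{sl}=v_{s\sigma}=0$ for all $l$ and
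$\sigma$. The \emph{profile} $(w/N,v/N)$ of $z$ then lies in
$[-1,1]^{s(t+D)}$. Partition this cube into $O((\log B)^{3s(t+D)})$ cells of
side at most $(\log B)^{-3}$.

Define the \emph{type} of $z$ to consist of the cofactor $m$, the cell
containing the profile and, for each $\nu\in\{1,\dots,r\}$, the colour of
$\fp_\nu$ and the power of two $P_\nu$ with $P_\nu\le|\fp_\nu|<2P_\nu$. We shall
prove that
\begin{equation}\label{eq:pertype}
\text{each type contains }O\bigl((\log B)^2\,P_1\cdots P_r/P_r\bigr)
\text{ elements.}
\end{equation}

\medskip\noindent\emph{Step 2: solutions of one type are nearly parallel.}
Fix a non-empty type. Let $\mathcal P_\nu$ be the set of regular primes of the
prescribed colour with norm in $[P_\nu,2P_\nu)$, so that
$|\mathcal P_\nu|\le P_\nu$. An element of the type is determined by its tuple
$(\fp_1,\dots,\fp_r)\in\mathcal P_1\times\dots\times\mathcal P_r$. Put
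$\ell_\nu:=\log P_\nu$ for $\nu\le r$, and $\ell_{r+1}:=L$. By
\eqref{eq:lacunary},
\begin{equation}\label{eq:ell}
\ell_\nu\ge\tfrac12A\,\ell_{\nu+1}\qquad(1\le\nu\le r).
\end{equation}

Choose one element $z^*$ of the type, and let $(w^*,v^*)$ be its profile.
Define a homomorphism $\chi:\K^\times\to V_s$ and a vector $\mu\in V_s$ by
\[
\chi(x):=\Bigl(\sum_\sigma v^*_{i\sigma}[\sigma(x)]\Bigr)_{i=1}^s,
\qquad
\mu:=\Bigl(\sum_lw^*_{il}[g_l]\Bigr)_{i=1}^s+\chi(z^*).
\]
For any $z$ of this type, the chosen solution satisfies
\begin{equation}\label{eq:shape}
[y]=N\bigl(\mu+\chi(z/z^*)+\theta\bigr)\qquad\text{with }\|\theta\|\le2L .
\end{equation}
Indeed, $[a]/N$ has norm at most $L$. Replacing the profile of $z$ by that of
$z^*$ changes $[y]/N$ by at most
$2(\log B)^{-3}\bigl(t(\log B)^2+D\,h(z)\bigr)$, which is at most $1$ for large
$B$.

There is a constant $C\ge1$, depending only on $\K$, $t$ and $d$, such that
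\begin{gather}
\|\chi(\pi_\fp)\|\le C\ell_\nu,\qquad
\|\chi(\pi_\fp/\pi_{\fp'})\|\ge\ell_\nu/C
\qquad(\fp,\fp'\in\mathcal P_\nu,\ \fp'\neq\fp),\label{eq:chi}\\
A\ell_1/C\le\|\mu\|\le C(\log B)^2 .\label{eq:mu}
\end{gather}
The upper bounds follow from $\|\chi(x)\|\le D\,h(x)$ and the bounds on
$h(\pi_\fp)$, $h(z^*)$ and $h(g_l)$. For the lower bounds, choose
$i,j,\sigma_0$ with $|v^*_{i\sigma_0}-v^*_{j\sigma_0}|=1$. If $\fp$ exactly
divides $x$, then Lemma~\ref{lem:place} gives a prime $\fP$ above $|\fp|$ at
which $\chi(x)_i-\chi(x)_j$ has order $\pm1$. Taking $x=\pi_\fp/\pi_{\fp'}$ and
applying \eqref{eq:ord} gives the lower bound in \eqref{eq:chi}. Next take
$x=z^*$, with the prime $\fp_0$ chosen for $z^*$. By Step~1(b), this prime
exactly divides $z^*$, and every $g_l$ is a unit above $|\fp_0|$. Applying
\eqref{eq:ord} in the field $\M(g_1,\dots,g_t)$, which has bounded degree, gives
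$\|\mu\|\ge(\log|\fp_0|)/C\ge A\ell_1/C$.

By \eqref{eq:chi}, if the tuples of $z$ and $z'$ agree in their first $\nu$
coordinates, where $0\le\nu\le r$, then
\begin{equation}\label{eq:tail}
\|\chi(z/z')\|\le2rC\ell_{\nu+1}.
\end{equation}
Take $A\ge4r\kappa C^2$, with $\kappa$ as in Proposition~\ref{prop:windows}.
Then $\|\mu\|\ge\kappa$, and the case $\nu=0$ of \eqref{eq:tail} gives
\begin{equation}\label{eq:parallel}
\|\chi(z/z^*)\|+\|\theta\|\le4rC\ell_1\le\|\mu\|/\kappa .
\end{equation}
By \eqref{eq:shape} and Proposition~\ref{prop:windows}, the integers $N$ that
occur in this type lie in at most $\kappa$ intervals $[N_0,\kappa N_0]$. We
cover these by $O(\|\mu\|)=O((\log B)^2)$ \emph{short intervals}
$[T,(1+\|\mu\|^{-1})T]$ with $T\ge1$.

\medskip\noindent\emph{Step 3: one short interval.}
Fix a short interval, and let $\mathcal T$ be the set of tuples of those $z$ in
the type whose $N$ lies in it. For two such elements $z$ and $z'$, with data
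$y,N,\theta$ and $y',N',\theta'$, equation \eqref{eq:shape} gives
\[
[y]-[y']-N\chi(z/z')
=N\theta-N'\theta'+(N-N')\bigl(\mu+\chi(z'/z^*)\bigr).
\]
Here $T\le N,N'\le2T$ and $|N-N'|\le T/\|\mu\|$. By \eqref{eq:shape} and
\eqref{eq:parallel}, the right-hand side has norm at most $8TL+2T\le10TL$. Put
\[
\Delta_\nu:=(4rC+10)\,T\ell_{\nu+1}\ge1\qquad(1\le\nu\le r).
\]
If the two tuples agree in their first $\nu$ coordinates, then
\eqref{eq:tail} gives $\|[y]-[y']\|\le\Delta_\nu$. If they first differ in
coordinate $\nu$, then the contribution of that coordinate dominates, and
\eqref{eq:chi} and \eqref{eq:ell} give
\[
\|[y]-[y']\|\ge\frac{T\ell_\nu}{C}-\Delta_\nu
\ge\Bigl(\frac{A}{2C(4rC+10)}-1\Bigr)\Delta_\nu .
\]
This exceeds $2s^3(\Delta_\nu+1)$ once $A\ge10s^3C(4rC+10)$. Thus
Proposition~\ref{prop:tree} applies. Since $P_r$ is the smallest of the
$P_\nu$, it yields $|\mathcal T|\le rP_1\cdots P_r/P_r$. Summing over the short
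intervals proves \eqref{eq:pertype}.

\medskip\noindent\emph{Step 4: summing over the types.}
There are $O((\log B)^{r+3s(t+D)})$ choices for the cell, the colours and the
$P_\nu$. Given these, all conjugates of $m$ are
$O(B/(P_1\cdots P_r)^{1/D})$. Since $P_1\cdots P_r\le B$, there are
$O(B^D/(P_1\cdots P_r))$ choices for $m$. Finally, $P_r\ge e^{AL/2}$ by
\eqref{eq:ell}. By \eqref{eq:pertype}, the number of wild elements that were
not discarded is therefore
\[
O\bigl(B^D(\log B)^{r+3s(t+D)+2}\,e^{-AL/2}\bigr)=O(B^De^{-L}),
\]
provided that $A/2\ge r+3s(t+D)+3$. As $e^{-L}\le1/\log B\le\varepsilon_s$, the
proof is complete.
\end{proof}

\begin{remark}
The main term $\varepsilon_sB^D$ comes entirely from Step~1(a), that is, from
an explicit set of parameters with too few well-separated prime factors. Among
all other parameters only $O(B^De^{-L})$ are wild. This is a power saving when
$L$ is a small constant multiple of $\log B$. The argument says nothing when
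$z$ is prime.
\end{remark}

\section{Bounding all the Zeros of an LRBS}

In the proofs below we may assume that $B$ is larger than any given effective
constant, by enlarging the implied constants. Note that
$\varepsilon_s=O((\log\log B)^s/\log B)$ when $L=\log\log B$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Suppose that $\bz$ admits an equation with $s'$ terms that violates the
conclusion. Put $N:=\max_{i,j}|e_i-e_j|_\infty$. Then $N\ge1$ and $\|a\|<LN$.
The maximum defining $N$ is attained at an exponent belonging to some parameter
$z_{j_0}$. Let $g_1,\dots,g_t$, with $t=(k-1)D$, be the conjugates of the other
parameters. They have degree at most $D$ and height at most $(\log B)^2$. With
respect to them $z_{j_0}$ is wild, with $s'$ in place of $s$.

For each $j_0$, each $s'\le s$ and each choice of the other parameters,
Proposition~\ref{prop:main} leaves $O(\varepsilon_sB^D)$ values of $z_{j_0}$.
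The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $\bz$ satisfy the conclusion of Theorem~\ref{thm:exp} with $L=\log\log B$.
Suppose that $n$ is a non-trivial zero of $\bu$ with $|n|>\size(\bu)$. Among
the non-zero terms of \eqref{eq:EP}, choose a minimal non-empty vanishing
subsum. It has at least two terms and takes the form
\[
\sum_{i\in I}a_i\bz^{ne_i}=0,\qquad a_i=Q_i(n)\gamma_i^n .
\]
By \eqref{eq:Qheight} we have $\|a\|\le C'|n|$, where $C'$ depends only on $d$
and the family. Since the $e_i$ are distinct, Theorem~\ref{thm:exp} gives
$|n|\le C'|n|/\log\log B$. This is false for large $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Let $g_1,\dots,g_t$ be the distinct roots of $f$. They have degree less than
$d$, and height $O_d(\log B)$, which is at most $(\log B)^2$. Apply
Proposition~\ref{prop:main} with $\K=\Q$ and $L=\log\log B$, for each
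$s\in\{2,\dots,d\}$. Exclude the integers $\rho$ that are wild for one of these
values of $s$, together with $0$ and the roots of $f$. This removes
$O_d(B(\log\log B)^d/\log B)$ integers.

Let $\rho$ be any other integer in $[-B,B]$, let $\bu$ be as in the statement,
and suppose that $u_n=0$ with $|n|>\size(\bu)$. By minimality of the
recurrence, the coefficient of $\rho^n$ in \eqref{eq:EP} is a non-zero
constant. Partition the non-zero terms of \eqref{eq:EP} into minimal vanishing
subsums, and take the one that contains this term. It is a primitive solution
of the form \eqref{eq:witness} with $z=\rho$, with all exponents in $\{0,n\}$,
and with $N=|n|$. By \eqref{eq:Qheight} we have $\|a\|=O_d(|n|)$, so
$\|a\|\le LN$ for large $B$. Thus $\rho$ is wild, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
Let $\mathcal E$ be the set of hard quintics for which the bound on the zeros
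fails. By Appendix~\ref{app:quintic}, a hard quintic is $(X-\rho)f(X)$, where
$\rho\in\Z$ and $f\in\Z[X]$ is monic with all its roots of modulus $R$. Given
$f$, every integer $\rho$ with $0<|\rho|<R$ yields a hard quintic. For $R\ge16$
there are at least $R$ such integers, and the coefficients of $f$ are at most
$R^5$ in absolute value. Theorem~\ref{thm:root} with $d=5$ and $B=R$ gives the
stated proportion. Only finitely many hard quintics have $R$ below a given
bound, so $\mathcal E$ has relative density zero.
\end{proof}

It remains to justify the claim that monomial families reach every
non-degenerate recurrence.

\begin{proposition}\label{prop:family}
Let $\lambda_1,\dots,\lambda_s$, with $s\ge2$, be the distinct characteristic
roots of a non-degenerate rational recurrence, and let $\K$ be the field that
they generate. There is a monomial family over $\K$ with
$\lambda_i(1,\dots,1)=\lambda_i$ such that, for every $\bz$, the Galois group
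permutes the $\lambda_i(\bz)$ as it permutes the $\lambda_i$, and every
multiplicative relation among the $\lambda_i$ holds among the $\lambda_i(\bz)$.
\end{proposition}

\begin{proof}
Let $G=\mathrm{Gal}(\K/\Q)$ act on the indices by
$\sigma(\lambda_i)=\lambda_{\sigma i}$. The lattice
$\Lambda:=\{x\in\Z^s:\prod_i\lambda_i^{x_i}=1\}$ is stable under $G$. Let
$b^{(1)},\dots,b^{(k)}$ be a basis of its orthogonal complement in $\Z^s$, and
put
\[
\lambda_i(\bz):=\lambda_i\prod_{j=1}^k\prod_{\sigma\in G}
\sigma(z_j)^{b^{(j)}_{\sigma^{-1}i}} .
\]
Then $\tau(\lambda_i(\bz))=\lambda_{\tau i}(\bz)$ for $\tau\in G$. For
$x\in\Lambda$ we have
$\sum_ix_ib^{(j)}_{\sigma^{-1}i}=\sum_ix_{\sigma i}b^{(j)}_i=0$, so
$\prod_i\lambda_i(\bz)^{x_i}=1$. Finally, suppose that two indices $i\ne i'$
had the same exponent vector. Then $b^{(j)}_i=b^{(j)}_{i'}$ for all $j$, so the
difference of the two corresponding unit vectors would lie in
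$\Lambda\otimes\Q$. This would make $\lambda_i/\lambda_{i'}$ a root of unity.
\end{proof}

\section{Examples}

\begin{example}
Let $f=X^4+aX^3+bX^2+aqX+q^2\in\Z[X]$ have four distinct non-real roots of
modulus $\sqrt q$, and suppose that $\gcd(b,q)=1$. Let $\rho$ be coprime to $q$,
with $0<|\rho|<\sqrt q$. Then $(X-\rho)f(X)$ has four maximal roots for every
Archimedean absolute value. If $p\mid q$, then
$f\equiv X^2(X^2+aX+b)\pmod p$, so three roots are maximal $p$-adically. If
$p\nmid q$, at least four are. The dominant-root criteria
of~\cite{MST84,Ver85} therefore fail at every place. These $\rho$ make up a
proportion $\gg1/\log\log q$ of their range, which is far larger than the
exceptional proportion in Corollary~\ref{cor:five}. So the bound
$|n|\le\size(\bu)$ holds for almost all of them as $q\to\infty$.
\end{example}

\begin{example}
Over $\K=\Q(i)$, consider the monomial family
\[
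z_1z_2,\qquad\overline{z_1}\,\overline{z_2},\qquad z_1\overline{z_2},\qquad
\overline{z_1}z_2,\qquad1 .
\]
The point $(z_1,z_2)=(1+2i,2+3i)$ gives the roots $-4\pm7i$, $8\pm i$ and $1$ of
the order-five example in~\cite{LLN22,BLN22}. If the root $1$ is doubled, we
obtain the sequences
\[
u_n=2\operatorname{Re}\bigl(\alpha(z_1z_2)^n\bigr)
+2\operatorname{Re}\bigl(\beta(z_1\overline{z_2})^n\bigr)+\gamma n+\delta
\qquad(\alpha,\beta\in\Q(i),\ \gamma,\delta\in\Q).
\]
For $\alpha\beta\gamma\neq0$ they have order six and are not simple, so the
algorithm of~\cite{BLN22} does not cover them even conditionally. By
Theorem~\ref{thm:family}, for almost all pairs of Gaussian integers every such
sequence has all its zeros in the range $|n|\le\size(\bu)$.
\end{example}

\begin{example}
Take $\K=\Q$ and $k=s$ in Theorem~\ref{thm:exp}, and fix $0<\eta<1$. For almost
all integer bases $b_1,\dots,b_s\in[-B,B]$, and for all non-zero integers
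$a_1,\dots,a_s$, every integer solution of
\[
a_1b_1^{x_1}+\dots+a_sb_s^{x_s}=0
\]
with no vanishing proper subsum satisfies
\[
\max_i|x_i|\le\frac{\log\max_i|a_i|}{(\log B)^{1-\eta}} .
\]
\end{example}

\appendix

\section{The Shape of a Hard Quintic}\label{app:quintic}

We include the short argument for completeness; compare~\cite{LLN22}. The roots
of a hard quintic satisfy
$\lambda_1\overline{\lambda_1}=\lambda_2\overline{\lambda_2}$. Suppose that a
Galois automorphism sent one of these four roots to $\rho$. It would send the
other three to roots of modulus $R$. Applying it to the relation and taking
absolute values would give $|\rho|R=R^2$, which is false. Every automorphism
therefore permutes the four roots of modulus $R$ and fixes $\rho$. Since all the
roots are algebraic integers, $\rho\in\Z$ and the complementary quartic factor
lies in $\Z[X]$.

\end{document}
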